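\documentclass[12pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[H\'enon maps with a linearizable periodic point]
{On the height boundedness of area-preserving H\'enon maps with a
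linearizable periodic point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A problem recorded in 1995 asks whether a quadratic area-preserving H\'enon
map $(x,y)\mapsto(y,y^2+c-x)$ can have a periodic point in a Siegel domain.
We answer it negatively, for all periods at once, outside a set of algebraic
parameters of bounded height. More precisely, if some periodic point is
formally linearizable, then $64c$ is an algebraic integer whose conjugates lie
in a fixed disc. Thus at most finitely many parameters of each degree over
$\Q$ can occur. A similar theorem holds for H\'enon maps of every degree. In
the quadratic family we also exclude all odd periods when $c$ is an algebraic
integer. We do not prove that the exceptional set is empty.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $P\in\C[y]$ have degree $d\ge2$, and consider the H\'enon map
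\[
 f_P\colon\C^2\longrightarrow\C^2,\qquad (x,y)\mapsto(y,P(y)-x).
\]
It preserves $dx\wedge dy$, so the multipliers of a periodic point are
$\lambda$ and $\lambda^{-1}$ for some $\lambda$. Because of this resonance,
there are infinitely many obstructions to linearizing the return map, namely
its Birkhoff coefficients. One expects that they never vanish all together.
For the quadratic maps $F_c=f_{y^2+c}$, the following was asked in 1995.

\begin{problem}[{\cite[Problem 10.2.3]{BFGK}}]\label{prob}
Is there a parameter $c\in\C$ such that some periodic point of $F_c$ belongs
to a Siegel domain?
\end{problem}

A Siegel domain is a Fatou component on which a sequence of iterates converges
to the identity. By Cartan's averaging argument, a periodic point in such a
domain has $|\lambda|=1$ and is holomorphically linearizable. We work with a
weaker property, which is preserved by field isomorphisms.

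\begin{definition}
A periodic point of exact period $N$ of a map $f$ is \emph{formally
linearizable} if the germ of $f^N$ at this point is conjugate to its linear
part by an invertible formal power series.
\end{definition}

H\'enon maps with other Jacobians of modulus one do have Siegel domains; see
\cite{BS} for their structure. In the area-preserving case, Bedford
\cite[Question 2]{Be} asks the related question of whether a real H\'enon map
can have a bounded Fatou component meeting $\R^2$. For a small period one can
compute the first Birkhoff coefficients. At a fixed point of $F_c$, for
instance, the first one vanishes only when $\lambda+\lambda^{-1}=-1/2$. When
$|c|$ is large, $F_c$ is a horseshoe (cf.\ \cite{DN}) and has no Siegel domain.
Working one period at a time, however, leaves a countable set of possible
exceptions, which could contain any given algebraic number. We know of no
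earlier answer to Problem~\ref{prob} for an algebraic parameter at which $F_c$
has an elliptic periodic point.

Our first result confines the exceptions, uniformly in the period, to a set of
bounded height.

\begin{theorem}\label{thm:quad}
There is a constant $C$ with the following property. If $c\in\C$ and $F_c$ has
a formally linearizable periodic point, then
\begin{enumerate}
\item $64c$ is an algebraic integer;
\item every Galois conjugate of $c$ has modulus at most $C$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:quad}
For each $e\ge1$, Problem~\ref{prob} has a negative answer for all but
finitely many $c$ with $[\Q(c):\Q]\le e$. For $c\in\Q$, the answer is negative
except possibly when $64c\in\Z$ and $|c|<10$.
\end{corollary}

For example, $F_{1/3}$ has an elliptic fixed point, and none of its periodic
points is formally linearizable. The height bound is not special to degree two.

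\begin{theorem}\label{thm:family}
Let $P\in\QQ[y]$ be monic of degree $d\ge2$. There are an integer $b\ge1$ and a
constant $C$ such that, whenever $f_{P+c}$ has a formally linearizable periodic
point, $bc$ is an algebraic integer and all conjugates of $c$ have modulus at
most $C$. In particular, these parameters form a subset of $\QQ$ of bounded
height.
\end{theorem}

\begin{remark}
Suppose that $P+c$ is real and that $c$ is outside this set. Then every real
elliptic periodic point whose multipliers are not roots of unity has a non-zero
Birkhoff coefficient. So Moser's twist theorem \cite{SM} applies to all of
them, with no Diophantine condition.
\end{remark}

We bound $c$ at each place separately, as is done for postcritically finite
polynomials in \cite{In}. At a place where $c$ is large, every periodic point
is a saddle. In Moser's normal form \cite{Mo} a saddle is surrounded by
invariant curves $uv=t$. Each of them is an image of the multiplicative group,
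on which the return map acts by a scalar. If the saddle is linearizable, this
scalar does not depend on $t$. We view the Laurent coefficients of the curves
as unknowns in an infinite system of equations. Up to a small error, three
coefficients for each point of the orbit suffice, and the resulting algebraic
system has only finitely many solutions with a prescribed scalar. At almost all
places the error disappears on reduction, and Nakayama's lemma gives a
contradiction. At the other places we use the maximum principle. No individual
Birkhoff coefficient is computed, which is why the period plays no role.

For integral parameters, a $2$-adic computation disposes of half of the periods.

\begin{theorem}\label{thm:odd}
Let $c\in\QQ$ satisfy $|4c|<1$ for some $2$-adic absolute value; for example,
let $c$ be an algebraic integer. Then no periodic point of $F_c$ of odd period
is formally linearizable.
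\end{theorem}

\medskip
\noindent{\bf Future questions.}
These results fall short of a complete solution of Problem~\ref{prob}.
Infinitely many algebraic numbers may satisfy both conditions of
Theorem~\ref{thm:quad}, and even periods remain open for $c=0$. If $\lambda$ is
not a root of unity, then $|\lambda|\ne1$ for some embedding into $\C$ or
$\C_p$. So a negative answer to the next question would finish the problem.

\begin{question}
Can an area-preserving H\'enon map over $\C$ or $\C_p$ have a formally
linearizable periodic point with $|\lambda|\ne1$?
\end{question}

We do not address Siegel domains that contain no periodic point.

\medskip
\noindent{\bf Organization of the paper.}
Section~\ref{sec:cyl} attaches a family of invariant cylinders to a linearizable
saddle. Section~\ref{sec:finite} treats the finite places where reduction
suffices. Section~\ref{sec:height} treats the remaining places and contains the
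proofs of Theorems~\ref{thm:quad} and~\ref{thm:family}.
Theorem~\ref{thm:odd} is proved in Section~\ref{sec:odd}.

\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item $K$ is $\C$ or $\C_p$, and $\C_\infty=\C$. The valuation ring of $\C_p$
is $\cO$, and its maximal ideal is $\fm$.
\item For a Laurent series $Y=\sum_{k\in\Z}Y_kz^k$, we put $[Y]_k=Y_k$ and
$\|Y\|_r=\sum_k|Y_k|r^k$. These norms are submultiplicative. We abbreviate
$\|Y\|_1$ to $\|Y\|$, and use it for polynomials as well.
\item Our reference for affinoid algebras is \cite{BGR}.
\end{itemize}

\section{Invariant cylinders around a linearizable saddle}\label{sec:cyl}

Throughout Sections~\ref{sec:cyl}--\ref{sec:height}, $Q\in K[y]$ is monic of
degree $d\ge2$, $\e\in K^\times$, and $f=f_{Q/\e}$. The orbits of $f$ are the
sequences $(y_n,y_{n+1})$ with
\begin{equation}\label{eq:rec}
 \e(y_{n+1}+y_{n-1})=Q(y_n).
\end{equation}
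Small $\e$ is the anti-integrable regime of \cite{AA}; see \cite{ADP} for
non-archimedean horseshoes.

\begin{definition}
An \emph{$N$-cylinder} is a family $(Y_n,m_n)_{n\in\Z/N\Z}$, where
$m_n\in K^\times$ and $Y_n=\sum_kY_{n,k}z^k$ is a Laurent series converging on
$K^\times$, such that $Y_{n,1}=1$ and
\begin{equation}\label{eq:cyl}
 \e Y_{n+1}(m_nz/\e)+\e Y_{n-1}(\e z/m_{n-1})=Q(Y_n(z)).
\end{equation}
Its \emph{multiplier} is $\prod_n(m_n/\e)$. We write
\[
 Y_n=z+w_n+v_nz^{-1}+T_n,\qquad T_n=\sum_{|k|\ge2}Y_{n,k}z^k,
\]
and call $T_n$ the \emph{tail} of $Y_n$.
\end{definition}

The main statement of this section is the following.

\begin{proposition}\label{prop:family}
Let $(w_n^0)$ be a solution of \eqref{eq:rec} of exact period $N$. Assume for
all $n$ that $|Q'(w_n^0)|\ge3|\e|$ if $K=\C$, and that $|Q'(w_n^0)|>|\e|$ if
$K=\C_p$. Suppose that $(w_0^0,w_1^0)$ is formally linearizable. Then there are
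$N$-cylinders $(Y_n^t,m_n^t)$, for $t\in K$ near $0$, with these properties.
\begin{enumerate}
\item They all have the same multiplier.
\item $Y_n^0=w_n^0+z+\cdots$ has no negative powers of $z$, and
$|m_n^0-Q'(w_n^0)|\le|\e|$.
\item As $t\to0$, we have $m_n^t\to m_n^0$ and $\|Y_n^t-Y_n^0\|_r\to0$ for
every $r>0$.
\item For some $n$, the coefficient $v_n^t$ is a non-constant analytic function
of $t$.
\end{enumerate}
\end{proposition}

We begin with convergence. Over $\C$ the next lemma is well known
(cf.\ \cite{Mo,Ru}). The usual proof works over $\C_p$ too.

\begin{lemma}\label{lem:conv}
Let $g$ be a polynomial self-map of $K^2$ fixing $0$, with linear part
$L(u,v)=(\lambda u,\lambda^{-1}v)$, where $|\lambda|>1$. If $g$ is formally
linearizable at $0$, then it has a convergent linearization tangent to the
identity.
\end{lemma}

\begin{proof}
Take a formal $\Psi$ tangent to the identity with $g\circ\Psi=\Psi\circ L$.
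Give $u^iv^j$ the weight $i-j$. Call a monomial resonant if it has weight $1$
and lies in the first component, or has weight $-1$ and lies in the second.
The resonant part $\Psi_0$ of $\Psi$ is invertible and commutes with $L$, and
substitution of $\Psi_0^{-1}$ preserves weights. Replacing $\Psi$ by
$\Psi\circ\Psi_0^{-1}$, we may assume that $\psi=\Psi-\mathrm{id}$ has no
resonant monomial. Now
\[
 \psi\circ L-L\circ\psi=(g-L)\circ\Psi,
\]
and the non-zero numbers $|\lambda^{i-j}-\lambda^{\pm1}|$ are at least $1/C$
for some $C$. Let $G(X)$ be the sum of $|a|X^{i+j}$ over all terms $au^iv^j$ of
both components of $g-L$. By induction on the degree, both components of $\Psi$
are majorized by $H(u+v)$, where $H(X)=X+CG(H(X))$ and $H(0)=0$. As $G$ vanishes
to order two, $H$ converges by the implicit function theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
The map $(m_n)\mapsto(Q'(w_n^0)-\e^2/m_{n-1})$ is a contraction of the set of
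$N$-periodic sequences with $|m_n-Q'(w_n^0)|\le|\e|$. Let $(m_n^0)$ be its fixed
point. Define $\xi_n$ by $\xi_0=1$ and $\xi_{n+1}=m_n^0\xi_n/\e$. Then
$\e(\xi_{n+1}+\xi_{n-1})=Q'(w_n^0)\xi_n$. So $(\xi_0,\xi_1)$ is an eigenvector
of $Df^N$ at $(w_0^0,w_1^0)$, with eigenvalue $\lambda=\prod_n(m_n^0/\e)$. Since
$|m_n^0|>|\e|$, we have $|\lambda|>1$. The other eigenvalue is $\lambda^{-1}$.

By Lemma~\ref{lem:conv} there is a linearization $\Psi$, absolutely convergent
for $|u|,|v|\le\rho$, with $\partial_u\Psi(0)=(\xi_0,\xi_1)$. Define power series
$y_n(u,v)$ by $f^n\circ\Psi=(y_n,y_{n+1})$ for $n\in\Z$. They converge on the
same bidisc, they satisfy \eqref{eq:rec}, and
\begin{equation}\label{eq:equiv}
 y_{n+N}(u,v)=y_n(\lambda u,\lambda^{-1}v).
\end{equation}
As in \cite{SOD}, this identity enlarges the domain: $y_n$ converges absolutely
for $|u|\le|\lambda|^j\rho$ and $|v|\le|\lambda|^{-j}\rho$, for every $j\in\Z$.
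Hence $y_n(z,t/z)$ converges on $K^\times$ if $|t|\le\rho^2/|\lambda|$.

Let $\kappa_n(t)=[y_n(z,t/z)]_1$. It is analytic in $t$, with
$\kappa_n(0)=\xi_n\ne0$ and $\kappa_{n+N}=\lambda\kappa_n$. For small $t$ put
\[
 Y_n^t(z)=y_n\bigl(z/\kappa_n(t),\ t\kappa_n(t)/z\bigr),\qquad
 m_n^t=\e\,\kappa_{n+1}(t)/\kappa_n(t).
\]
These data are $N$-periodic by \eqref{eq:equiv}, and they form a cylinder with
multiplier $\lambda$ by \eqref{eq:rec}. Property (2) is immediate, and (3)
follows by dominated convergence. Finally,
$v_n^t=\xi_n\,\partial_vy_n(0)\,t+O(t^2)$, and
$(\partial_vy_0(0),\partial_vy_1(0))=\partial_v\Psi(0)\ne0$. This gives (4).
\end{proof}

We now expand \eqref{eq:cyl}. The coefficients of $z^0$, $z$ and $z^{-1}$ give
\begin{align}
 \e(w_{n+1}+w_{n-1})&=[Q(Y_n)]_0,\label{eq:0}\\
 m_n+\e^2m_{n-1}^{-1}&=[Q(Y_n)]_1,\label{eq:1}\\
 m_{n-1}v_{n-1}+\e^2m_n^{-1}v_{n+1}&=[Q(Y_n)]_{-1}.\label{eq:-1}
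\end{align}
For $k\ge2$, the coefficients of $z^{\pm k}$ give
\begin{equation}\label{eq:tail}
\begin{aligned}
 Y_{n+1,k}&=\e^{k-1}m_n^{-k}
   \bigl([Q(Y_n)]_k-\e^{k+1}m_{n-1}^{-k}Y_{n-1,k}\bigr),\\
 Y_{n-1,-k}&=\e^{k-1}m_{n-1}^{-k}
   \bigl([Q(Y_n)]_{-k}-\e^{k+1}m_n^{-k}Y_{n+1,-k}\bigr).
\end{aligned}
\end{equation}
The factor $\e^{k-1}$ will make the tails negligible, so we introduce
\[
 A_Q(w,v)=[Q(z+w+vz^{-1})]_0,\qquad B_Q(w,v)=[Q(z+w+vz^{-1})]_1.
\]
The symmetry $z\mapsto v/z$ gives $[Q(z+w+vz^{-1})]_{-1}=vB_Q(w,v)$. Also
$A_Q(w,0)=Q(w)$ and $B_Q(w,0)=Q'(w)$.

Let $F$ be an algebraically closed field. We call a pair $A,B\in F[w,v]$
\emph{admissible} if $F[w,v]$ is integral over both $F[A,B]$ and $F[A,v]$.

\begin{lemma}\label{lem:adm}
Let $Q\in F[y]$ be monic of degree $d\ge2$. If $(d+2)(d+3)\cdots(2d)\ne0$ in
$F$, then $(A_Q,B_Q)$ is admissible.
\end{lemma}

\begin{proof}
The polynomial $A_Q$ is monic in $w$, which gives integrality over $F[A_Q,v]$.
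Give $w$ the weight $1$ and $v$ the weight $2$, and put
$c_k=[(z+w+vz^{-1})^d]_k$. Then $A_Q$ and $B_Q$ have weight at most $d$ and
$d-1$, and their parts of these weights are $c_0$ and $c_1$. By the graded
Nakayama lemma, it suffices to show that $(0,0)$ is the only common zero of
$c_0$ and $c_1$.

For $\ell=z+w+vz^{-1}$, the identity $\ell\cdot z(\ell^d)'=d\,z\ell'\cdot\ell^d$
reads
\[
 (d+k+1)\,v\,c_{k+1}=(d-k+1)\,c_{k-1}-k\,w\,c_k .
\]
Suppose that $c_0=c_1=0$ at a point with $v\ne0$. Taking $k=1,\dots,d-1$, we get
$c_d=0$, although $c_d=1$. So $v=0$, and then $w^d=c_0=0$.
\end{proof}

\section{Finiteness of cylinders at finite places}\label{sec:finite}

The goal of this section is an explicit criterion over $K=\C_p$.

\begin{theorem}\label{thm:finite}
In each of the following cases, $f_{Q/\e}$ has no formally linearizable periodic
point.
\begin{enumerate}
\item $p\nmid(d+2)(d+3)\cdots(2d)$, the polynomial $Q\in\cO[y]$ has separable
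reduction, and $|\e|<1$.
\item $p=2$, $Q=y^2-1$, and $|\e|<|8|$.
\end{enumerate}
\end{theorem}

We first count the solutions of the limit system.

\begin{lemma}\label{lem:limit}
Let $(A,B)$ be admissible over $F$, and let $\Lambda\in F$. The system
\begin{equation}\label{eq:limit}
 A(w_n,v_n)=0,\quad m_n=B(w_n,v_n),\quad m_nv_n=m_{n-1}v_{n-1},\quad
 \prod_nm_n=\Lambda,
\end{equation}
where $n\in\Z/N\Z$, has finitely many solutions in $F^{3N}$.
\end{lemma}

\begin{proof}
Otherwise the solution set contains an irreducible curve. At some place of its
function field, one of $w_j,v_j,m_j$ has a pole for some $j$. By admissibility,
if $m_n$ or $v_n$ is regular at this place, then so are all of $w_n,v_n,m_n$.
Hence $m_j$ and $v_j$ both have poles. Then $m_nv_n=m_jv_j$ has a pole for every
$n$, and so every $m_n$ has a pole. This contradicts $\prod_nm_n=\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite} (1)]
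Suppose that $(w_n^0)$ is a formally linearizable periodic orbit, of period $N$.
Evaluating \eqref{eq:rec} where $|w_n^0|$ is largest, we see that all $w_n^0$
lie in $\cO$. They reduce to roots of $Q$, so $|Q'(w_n^0)|=1$.
Proposition~\ref{prop:family} gives cylinders $(Y_n^t,m_n^t)$ with
$m_n^0\in\cO^\times$. Put $\Lambda=\prod_nm_n^0$. Let $S$ be the set of all
$N$-cylinders with
\[
 Y_{n,k}\in\cO,\qquad m_n\in\cO^\times,\qquad \prod_nm_n=\Lambda.
\]
We show that $S$ is both infinite and finite.

We have $Y_{n,k}^0\in\cO$ by induction on $k$. Indeed, for $k\ge2$ the
coefficient $[Q(Y_n^0)]_k$ equals $Q'(w_n^0)Y_{n,k}^0$ plus an integral
polynomial in the earlier coefficients. So \eqref{eq:tail} gives
\[
 \max_n|Y_{n,k}^0|\le|\e|\max\bigl(1,\max_n|Y_{n,k}^0|\bigr).
\]
By Proposition~\ref{prop:family}, $(Y_n^t,m_n^t)\in S$ for all small $t$, and
these give infinitely many elements of $S$.

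By \eqref{eq:tail}, the functions $X_{n,k}=\e^{1-|k|}Y_{n,k}$, for $|k|\ge2$,
take values in $\cO$ on $S$. Let $\cA$ be the ring of functions $S\to\cO$ of the
form $\sum_{j\ge0}\e^jG_j$, where each $G_j$ is a polynomial over $\cO$ in
finitely many of $w_n,v_n,m_n^{\pm1},X_{n,k}$. This ring separates the points of
$S$. When $[Q(Y_n)]_k$ is expanded in these variables, each power of $\e$
carries finitely many monomials. Hence $[Q(Y_n)]_k\in\cA$ and
\[
 [Q(Y_n)]_k\equiv[Q(z+w_n+v_nz^{-1})]_k\pmod{\e\cA}.
\]
Dividing \eqref{eq:tail} by $\e^{k-1}$, we find that every $X_{n,k}$ is congruent
to a polynomial in the $w_i,v_i,m_i^{-1}$. Also
$m_n^{-1}=\Lambda^{-1}\prod_{i\ne n}m_i$. Thus $\cA/\e\cA$ is generated as an
$\cO$-algebra by the $w_n,v_n,m_n$. By \eqref{eq:0}--\eqref{eq:-1}, these
generators satisfy \eqref{eq:limit} with $(A,B)=(A_Q,B_Q)$.

Lemmas~\ref{lem:adm} and~\ref{lem:limit} now show that $\cA/\fm\cA$ has finite
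dimension over $\cO/\fm$. So, for each generator $x$, there is a monic
polynomial $G$ over $\cO$ with $G(x)\in\fm\cA$. Every element of $\fm\cA$ is
nilpotent modulo $\e\cA$. Hence the generators of $\cA/\e\cA$ are integral over
$\cO$, and
\[
 \cA=\cO e_1+\dots+\cO e_r+\e\cA
\]
for some $e_1,\dots,e_r\in\cA$. Iterating this equality and using the
completeness of $\cO$, we get $\cA=\sum_i\cO e_i$. A finite-dimensional
$K$-algebra of functions separates only finitely many points. So $S$ is finite,
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite} (2)]
We rescale so that the same argument applies. Put
\[
 \pi=\e/8,\qquad M_n=m_n/2,\qquad V_n=2v_n,\qquad Z_n(z)=Y_n(z/\sqrt2).
\]
Then $|\pi|<1$ and
$Z_n=w_n+(z+V_nz^{-1})/\sqrt2+\sum_{|k|\ge2}Z_{n,k}z^k$. The first equation of
\eqref{eq:tail} becomes
\begin{equation}\label{eq:tail2}
 Z_{n+1,k}=2^{2k-4}\pi^{k-1}M_n^{-k}
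 \bigl([(\sqrt2Z_n)^2]_k-2^{2k+4}\pi^{k+1}M_{n-1}^{-k}Z_{n-1,k}\bigr),
\end{equation}
and the second acquires the same powers of $2$ and $\pi$. Equations
\eqref{eq:0}--\eqref{eq:-1} become
\begin{align*}
 8\pi(w_{n+1}+w_{n-1})&=w_n^2+V_n-1+2\sum_{k\ge2}Z_{n,k}Z_{n,-k},\\
 M_n+16\pi^2M_{n-1}^{-1}&=w_n+V_nZ_{n,2}+\sqrt2\sum_{k\ge2}Z_{n,k+1}Z_{n,-k},\\
 M_{n-1}V_{n-1}+16\pi^2M_n^{-1}V_{n+1}
   &=w_nV_n+Z_{n,-2}+\sqrt2\sum_{k\ge2}Z_{n,k}Z_{n,-k-1}.
\end{align*}

A periodic orbit has $|w_n^0|=1$, so $|Q'(w_n^0)|=|2|>|\e|$. If it is formally
linearizable, Proposition~\ref{prop:family} applies and $M_n^0\in\cO^\times$.
Let $S$ be the set of $N$-cylinders with $\prod_nM_n=\prod_nM_n^0$, with
$M_n\in\cO^\times$, and with $w_n,V_n,Z_{n,k}\in\cO$ for $|k|\ge2$. Induction on
$k$ in \eqref{eq:tail2} puts the cylinder at $t=0$ in $S$. So $S$ is infinite,
by Proposition~\ref{prop:family} with $r=|\sqrt2|^{-1}$.

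On $S$, the series $\sqrt2Z_n$ has integral coefficients. Hence
$X_{n,k}=\pi^{1-|k|}Z_{n,k}$ takes values in $\cO$ for $|k|\ge2$. Define $\cA$ as
before, with $\pi$ in place of $\e$ and with the variables
$w_n,V_n,M_n^{\pm1},X_{n,k}$. By the equations above, $\cA/\pi\cA$ is generated
by the $w_n,V_n,M_n$, and they satisfy \eqref{eq:limit} for
$(A,B)=(w^2+v-1,\,w)$. This pair is admissible in every characteristic. As in
case (1), $S$ is finite, a contradiction.
\end{proof}

\section{Height boundedness of the parameters}\label{sec:height}

It remains to deal with the archimedean place and with finitely many primes. The
next theorem holds over both $\C$ and $\C_p$. Its constant does not depend on
the period.

\begin{theorem}\label{thm:local}
Let $Q_0\in K[y]$ be monic of degree $d\ge2$, with simple roots. There is
$\e_0>0$ with the following property. If $Q$ is monic of degree $d$,
$\|Q-Q_0\|\le\e_0$, and $0<|\e|\le\e_0$, then $f_{Q/\e}$ has no formally
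linearizable periodic point.
\end{theorem}

For $R\in|K^\times|$, let $D$ be the polydisc of radius $R$ in $K^{4N}$, with
coordinates $x=(w_n,v_n,m_n,\bar m_n)_n$. Here $\bar m_n$ is an independent
variable. If $K=\C$, the polydisc is open and $\mathcal H$ is the Banach algebra
of bounded holomorphic functions on it. If $K=\C_p$, the polydisc is closed and
$\mathcal H$ is its Tate algebra. To a cylinder we attach the point
$x=(w_n,v_n,m_n,m_n^{-1})_n$.

We need two lemmas. The first removes the tails.

\begin{lemma}\label{lem:tails}
Given $Q_0$ and $R\ge1$, there are $C,\e_1>0$, independent of $N$, such that the
following holds whenever $\|Q-Q_0\|\le1$ and $|\e|\le\e_1$.
\begin{enumerate}
\item There are $\alpha_n,\beta_n,\gamma_n\in\mathcal H$, of norm at most
$C|\e|$, such that every $N$-cylinder with $x\in D$ and $\max_n\|T_n\|\le1$
satisfies, for all $n$,
\begin{equation}\label{eq:reduced}
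\begin{gathered}
 A_Q(w_n,v_n)=\alpha_n(x),\qquad m_n-B_Q(w_n,v_n)=\beta_n(x),\\
 m_nv_n+\gamma_n(x)=m_0v_0+\gamma_0(x).
\end{gathered}
\end{equation}
\item Every $N$-cylinder with $x\in D$ and without negative powers of $z$
satisfies $\max_n\|T_n\|\le1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Below, $C$ denotes various constants depending only on $Q_0$ and $R$. Replace
$m_n^{-1}$ by $\bar m_n$ in \eqref{eq:tail}. The right-hand sides then define a
map $\Phi$ on families of tails $T=(T_n)$ with $\max_n\|T_n\|\le1$. If
$|\e|R\le1/2$, then
\[
 |\e^{k-1}\bar m_n^k|\le4R^2|\e|\,2^{-k}\qquad(k\ge2).
\]
So $\Phi$ has values of norm at most $C|\e|$ and Lipschitz constant at most
$C|\e|$. This holds for tails with coefficients in $\mathcal H$, and also for
tails with coefficients in $K$ at a given $x\in D$. For small $\e$ we obtain a
fixed point $T(x)$ with coefficients in $\mathcal H$, which specializes to the
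unique fixed point at each $x$. Its coefficients of $z^{\pm k}$ have norm at
most $C|\e|2^{-k}$. The tails of a cylinder as in (1) are therefore $T(x)$.
Substituting them in \eqref{eq:0} and \eqref{eq:1} defines $\alpha_n$ and
$\beta_n$.

The errors in \eqref{eq:-1} could accumulate along a long orbit, so we use an
exact conservation law instead. For a cylinder, put
\[
 h_n=\Bigl[Y_n(z)\cdot z\frac{d}{dz}\bigl(\e Y_{n+1}(m_nz/\e)\bigr)\Bigr]_0 .
\]
Multiply \eqref{eq:cyl} by $zY_n'(z)$ and take constant terms. The right-hand
side gives $0$, because $Q(Y_n)Y_n'$ is a derivative. On the left, the first
term gives $-h_n$ after integration by parts. The second gives $h_{n-1}$ after
rescaling $z$. So $h_n$ does not depend on $n$. Explicitly,
\[
 h_n=m_nv_n-\e^2m_n^{-1}v_{n+1}
 +\sum_{k\ge2}k\bigl(U_{n,k}Y_{n,-k}-\e^{k+1}m_n^{-k}Y_{n+1,-k}Y_{n,k}\bigr),
\]
where, by \eqref{eq:tail},
\[
 U_{n,k}=\e^{1-k}m_n^kY_{n+1,k}=[Q(Y_n)]_k-\e^{k+1}m_{n-1}^{-k}Y_{n-1,k}.
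\]
Substitute $\bar m_n$ and $T(x)$, using the last expression for $U_{n,k}$. This
gives $h_n=m_nv_n+\gamma_n(x)$, with $\gamma_n\in\mathcal H$ of norm at most
$C|\e|$, and proves (1).

In (2), all $v_n$ vanish. Then $\Phi$ preserves the tails without negative
powers, so $T(x)$ has none. Suppose that the tails of the cylinder differ from
$T(x)$, and let $k$ be the lowest degree in which they do. The differences
$\Delta_n$ of the coefficients of $z^k$ satisfy
\[
 \Delta_{n+1}=\e^{k-1}m_n^{-k}
 \bigl(Q'(w_n)\Delta_n-\e^{k+1}m_{n-1}^{-k}\Delta_{n-1}\bigr).
\]
Hence $\max_n|\Delta_n|\le C|\e|\max_n|\Delta_n|$, which is impossible for small
$\e$. So the tails equal $T(x)$, and their norm is at most $C|\e|\le1/2$.
\end{proof}

The second lemma is a form of the maximum principle.

\begin{lemma}\label{lem:max}
Let $Z\subset D$ be an irreducible closed analytic subset of positive dimension.
Let $h\in\mathcal H$ and $\delta\in|K^\times|$. If
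$Z'=\{x\in Z\mid|h(x)|\ge\delta\}$ lies in the polydisc of some radius $R_1<R$,
then $Z'$ is empty.
\end{lemma}

\begin{proof}
Let $K=\C$. Then $Z'$ is compact. If it is not empty, $|h|$ attains its maximum
on $Z$, so $h$ is constant on $Z$. Then $Z=Z'$ is a compact analytic subset of a
polydisc, hence finite, a contradiction.

Let $K=\C_p$, and give $Z$ its reduced structure. Choose $\delta'\in|K^\times|$
larger than $\delta$ and $\sup_D|h|$. Let $\mathcal B$ be the affinoid algebra of
the annulus $\delta\le|\zeta|\le\delta'$. Via $\zeta\mapsto h$, the algebra of the
affinoid subdomain $Z'$ is a quotient of
$\mathcal B\langle X_1,\dots,X_{4N}\rangle$, where the $X_i$ are the coordinates
divided by a scalar of absolute value $R$. The $X_i$ have supremum norm less than
$1$ on $Z'$. So, for some $M$, all the $X_i^M$ have residue norm less than $1$.
By successive approximation, the monomials with all exponents less than $M$
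generate this algebra as a $\mathcal B$-module.

Thus $h$ is a finite morphism from $Z'$ to the annulus. Its image is Zariski
closed and misses the circle $|\zeta|=\delta'$. Hence the image is finite, and so
is $Z'$. But a non-empty affinoid subdomain of $Z$ has the same dimension as $Z$.
So $Z'$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We first choose constants that depend only on $Q_0$. Write $A_0=A_{Q_0}$ and
$B_0=B_{Q_0}$. With $\omega$ running over the roots of $Q_0$, put
\[
 b_0=\tfrac12\min_\omega|Q_0'(\omega)|,\qquad b_1=2\max_\omega|Q_0'(\omega)|.
\]
Let
\[
 E=\{(w,v,m)\in K^3\mid|A_0(w,v)|\le1,\ |m-B_0(w,v)|\le1\}.
\]
By Lemma~\ref{lem:adm}, a subset of $E$ is bounded as soon as $m$ or $v$ is
bounded on it. Therefore $|mv|$ has a finite upper bound $H$ on
$E\cap\{|m|\le b_1\}$. Moreover $E\cap\{|mv|\le H+2\}$ is bounded, since
$\min(|m|,|v|)$ is bounded there. Let $R_0$ bound the coordinates on this set,
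and exceed $1$, $b_1$ and all $|\omega|$.

Recall that $A_0(w,0)=Q_0(w)$ and $B_0(w,0)=Q_0'(w)$. If
$|Q_0(w)|=\prod_\omega|w-\omega|$ is small, then $w$ is near a root. So there is
$\eta\in(0,1)$ such that, for $|w|\le R_0$,
\begin{equation}\label{eq:gap}
 |v|,\ |A_0(w,v)|,\ |m-B_0(w,v)|\le\eta\quad\Longrightarrow\quad|m|\ge b_0.
\end{equation}
Choose $\delta,R\in|K^\times|$ with
\[
 \delta\le\min(1,\eta b_0/4),\qquad R>R_1:=\max(R_0,\ 1/b_0,\ 2R_0/\delta).
\]
Take $\e_0$ so small that Lemma~\ref{lem:tails} applies for this $R$, and that
\eqref{eq:reduced} implies, on $D$,
\begin{equation}\label{eq:approx}
 |A_0(w_n,v_n)|\le\eta,\qquad|m_n-B_0(w_n,v_n)|\le\eta,\qquad
 |m_nv_n-h|\le\delta/2,
\end{equation}
where $h=m_0v_0+\gamma_0$.

A periodic solution $(w_n^0)$ of \eqref{eq:rec} satisfies
$|Q(w_n^0)|\le2|\e|\max_j|w_j^0|$. Hence it is bounded in terms of $Q_0$. As
$\e_0\to0$, its terms approach the roots of $Q_0$ uniformly in the period. After
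shrinking $\e_0$, we may therefore assume that every periodic orbit satisfies the
inequalities required in Proposition~\ref{prop:family}, that $|w_n^0|\le R_0$,
and that $b_0\le|m|\le b_1$ whenever $|m-Q'(w_n^0)|\le|\e|$.

Now suppose that an orbit of period $N$ is formally linearizable. Let $x(t)$ be
the points attached to the cylinders of Proposition~\ref{prop:family}. Then
$x(0)\in D$. By Lemma~\ref{lem:tails} (2) and continuity, the tails have norm at
most $1$ for small $t$. So $x(t)$ lies in the analytic subset of $D$ defined by
\eqref{eq:reduced} and $\prod_nm_n=\prod_nm_n^0$. By
Proposition~\ref{prop:family} (3) and (4), $x(0)$ is not isolated in this subset.
Let $Z$ be an irreducible component of positive dimension through $x(0)$.

At a point of $Z$ we have $\prod_n|m_n|\le b_1^N$, so $|m_j|\le b_1$ for some $j$.
By \eqref{eq:approx}, $|h|\le H+1$, and then $|m_nv_n|\le H+2$ for all $n$. Hence
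\[
 |w_n|,\ |v_n|,\ |m_n|\le R_0\quad\text{on }Z.
\]
Where $|h|\ge\delta$, we have $|m_nv_n|\ge\delta/2$, so that
$|\bar m_n|\le2R_0/\delta$, provided that $m_n\bar m_n=1$. We include these last
equations, which hold at every $x(t)$, among those defining the analytic subset
above. Lemma~\ref{lem:max} then shows that $|h|<\delta$ on all of $Z$.

Consequently $|m_nv_n|\le2\delta\le\eta b_0/2$ on $Z$. If $|v_n|\le\eta$, then
$|m_n|\ge b_0$ by \eqref{eq:gap}. Otherwise $|m_n|\le b_0/2$. Since $Z$ is
connected (as a rigid space, if $K=\C_p$) and contains $x(0)$, we have
$|m_n|\ge b_0$ everywhere on $Z$. So $Z$ lies in the polydisc of radius $R_1$.
This contradicts Lemma~\ref{lem:max}, applied to the constant function $1$ with
$\delta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Let $k$ be a number field containing the coefficients of $P$. Suppose that
$f_{P+c}$ has a formally linearizable periodic point. For $p\le\infty$, every
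embedding of $k(c)$ in $\C_p$ extends to an embedding $\iota\colon\C\to\C_p$. So
$f_{\iota P+\iota c}$ has a formally linearizable periodic point over $\C_p$.

We may assume $c\ne0$. Choose $s\in\C_p$ with $s^d=-\iota c$. Scaling both
coordinates by $s$ conjugates this map to $f_{Q/\e}$, where
\[
 \e=s^{1-d},\qquad Q(y)=s^{-d}(\iota P)(sy)-1.
\]
There are finitely many possibilities for $\iota P$, and $Q\to y^d-1$ as
$|s|\to\infty$. By Theorem~\ref{thm:local}, $|\iota c|\le C_p$ for a constant
$C_p$ that depends only on $P$ and $p$. In particular $c$ is algebraic, because a
transcendental number has arbitrarily large images.

Suppose that $p\nmid d(d+2)(d+3)\cdots(2d)$ and that the coefficients of $P$ are
integral at all places above $p$. If $|\iota c|>1$, then $|\e|<1$ and $Q$ reduces
to the separable polynomial $y^d-1$. This contradicts
Theorem~\ref{thm:finite} (1). So we may take $C_p=1$ for all but finitely many
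$p$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Take $P=y^2$ in the preceding proof, so that $Q=y^2-1$ and $\e=1/s$. We have
$C_p=1$ for odd $p$. By Theorem~\ref{thm:finite} (2), we may take
$C_2=|64|^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quad}]
The first assertion follows from Northcott's theorem. For the second, it remains
to bound $|c|$. Let $(y_n)$ be a periodic orbit of $F_c$ with $|\lambda|=1$. If
$|y_n|>1$ for all $n$, then every non-zero solution of
$\xi_{n+1}=2y_n\xi_n-\xi_{n-1}$ with $|\xi_1|\ge|\xi_0|$ grows exponentially,
which is impossible. So $|y_j|\le1$ for some $j$.

The number $W=\max_n|y_n|$ satisfies $W^2-|c|\le2W$, that is,
$W\le1+\sqrt{1+|c|}$. The recurrence at $j$ gives $|c|\le1+2W$. Hence
$|c|\le5+2\sqrt5<10$.
\end{proof}

\section{Periodic points of odd period}\label{sec:odd}

Under the hypothesis of Theorem~\ref{thm:odd}, the derivative of $F_c$ has the
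same $2$-adic reduction at every periodic point. Matsuzawa and Sano
\cite[Section 2]{MS} use the analogous property of a cubic H\'enon map at the
prime $3$ to show that certain schemes of periodic points are \'etale. Here we
use it to show that the first Birkhoff coefficient does not vanish.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
As in the proof of Theorem~\ref{thm:family}, we may work over $K=\C_2$, with
$|4c|<1$. Suppose that $(w_n)$ is a formally linearizable orbit of odd period
$N$, with multipliers $\lambda^{\pm1}$. We have $|w_n|\le\max(1,|c|^{1/2})$, so
$2w_n\in\fm$.

The number $\lambda$ is not a root of unity. Otherwise an iterate $F_c^M$ would
fix a formal curve pointwise. But its fixed scheme is finite, being defined by
the equations $y_n^2=y_{n+1}+y_{n-1}-c$ for $n\in\Z/M\Z$.

Thus the linear part is diagonalizable. As in the proof of
Proposition~\ref{prop:family}, we obtain formal series $y_n(u,v)$ that satisfy
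\eqref{eq:equiv} and $y_{n+1}+y_{n-1}=y_n^2+c$. Denote the coefficients of
$u,\ v,\ u^2,\ uv,\ u^2v$ in $y_n$ by $\psi_n^+,\ \psi_n^-,\ \chi_n,\ \sigma_n,\
\tau_n$, respectively. Put $(\cL\xi)_n=\xi_{n+1}+\xi_{n-1}-2w_n\xi_n$. Comparing
coefficients gives
\[
 \cL\psi^\pm=0,\qquad\cL\chi=(\psi^+)^2,\qquad\cL\sigma=2\psi^+\psi^-,\qquad
 \cL\tau=2(\psi^-\chi+\psi^+\sigma).
\]
Let $V_\kappa$ be the space of sequences with $\xi_{n+N}=\kappa\xi_n$. By
\eqref{eq:equiv},
\[
 \psi^+,\tau\in V_\lambda,\qquad\psi^-\in V_{1/\lambda},\qquad
 \chi\in V_{\lambda^2},\qquad\sigma\in V_1.
\]
Multiply the equation for $\tau$ by $\psi^-$ and sum by parts over a period. Since
$\cL\psi^-=0$, we get
\begin{equation}\label{eq:twist}
 \sum_{n=0}^{N-1}(\psi_n^-)^2\chi_n
 +\sum_{n=0}^{N-1}\psi_n^+\psi_n^-\sigma_n=0.
\end{equation}
We show that the two sums have different absolute values.

Put $T=\lambda+\lambda^{-1}$. Modulo $\fm$, it is the trace of
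$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)^N$. So $T\in\fm$ and
$\lambda\equiv1$. Let $\cL_\kappa$ be the matrix of $\cL$ on $V_\kappa$ in the
coordinates $\xi_0,\dots,\xi_{N-1}$. As $N$ is odd,
$\det\cL_\kappa-\kappa-\kappa^{-1}$ is independent of $\kappa$. Since
$\det\cL_\lambda=0$, we get $\det\cL_\kappa=\kappa+\kappa^{-1}-T$. Therefore
\[
 \det\cL_1=2-T,\qquad\det\cL_{\lambda^2}=(T-2)(T+1).
\]
Both have the same absolute value $\Delta=|T-2|$, which is not zero.

All $\cL_\kappa$ with $\kappa\equiv1$ reduce to the same symmetric matrix
$\overline\cL$, that of $\xi\mapsto(\xi_{n+1}+\xi_{n-1})_n$. Its kernel consists
of the constant vectors, because $N$ is odd. Hence all entries of its adjugate are
equal to one non-zero constant $\gamma$. After rescaling $u$ and $v$, the vectors
$\psi^\pm$ are integral with non-zero reduction. This reduction lies in the kernel
of $\overline\cL$, so we may assume $\psi_n^\pm\equiv1$ for all $n$. By Cramer's
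rule,
\[
 \det\cL_{\lambda^2}\cdot\sum_{n=0}^{N-1}(\psi_n^-)^2\chi_n
 \equiv\gamma N^2\not\equiv0\pmod\fm .
\]
So the first sum in \eqref{eq:twist} has absolute value $1/\Delta$. Cramer's rule
also gives $|\sigma_n|\le|2|/\Delta$, so the second sum is strictly smaller. This
contradicts \eqref{eq:twist}.
\end{proof}

\end{document}
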